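\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{subsection}

\begin{document}
\title{Heights of polarized fibrations\\[3pt]
\large The optimal inequality and its cases of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
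\maketitle

\begin{abstract}
We prove the optimal form of Zhang's height inequality for a fibration
$f:X\to Y$ over a polarized variety. For an $f$-ample line bundle of
nonnegative mixed degree, we show that the inequality holds for all
relatively nef metrics exactly when a condition of Nakai--Moishezon type
is satisfied. We also determine the cases of equality. On a Hermitian
model with an ample polarization of the base, equality means, up to a
constant, that the bundle is numerically proportional to the polarization
of $X$ in positive degree, and that it is nef in degree zero. The results
hold over number fields and over function fields of any characteristic.
\end{abstract}

\section*{Introduction}

Zhang's height inequality for fibrations \cite{Zh1,Zh2} contains both the
arithmetic Hodge index inequality and an arithmetic Bogomolov--Gieseker
inequality. We work in the setting of \cite{Zh2}, and also allow the base
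to be a curve. Thus $K$ is a number field or the function field $k(T)$ of
a smooth geometrically integral projective curve. The $K$-varieties $X$
and $Y$ are smooth, projective and geometrically integral, and
$f:X\to Y$ is flat with geometrically integral generic fiber. The
polarizations $\bar A_0$ on $X$ and $\bar B$ on $Y$ are nef adelic line
bundles with $A_0$ and $B$ ample. We omit pullbacks from the notation and
write
\[
 e=\dim Y-1,\qquad d=\dim X-e,\qquad
 (\bar Q_0\cdots\bar Q_d)_B=\bar Q_0\cdots\bar Q_d\cdot\bar B^e .
\]
Likewise $(Q_1\cdots Q_d)_B=Q_1\cdots Q_d\cdot B^e$. Put $v_B(L)=(L^d)_B$
and $\bar A=v_B(A_0)^{-1/d}\bar A_0$.

An adelic bundle $\bar L$ on $X$ is \emph{strongly relatively nef} if it
becomes nef after adding a nef $\bar N$ from $Y$ with $N$ ample. It is
\emph{relatively nef} if, for one nef $\bar G$, all the $\bar L+t\bar G$
with rational $t>0$ are strongly relatively nef. A \emph{curve section}
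$C$ is the geometric generic complete intersection of $e$ very ample
multiples of $B$, and $X_C=X\times_YC$. For $\bar L$ integrable and
relatively nef with $L$ nef on some $X_C$, Zhang's inequality is
\[
 I_{A,B}(\bar L):=(d+1)v_B(L)(\bar L\bar A^d)_B-(\bar L^{d+1})_B\ \ge\ 0 .
\]

We call $L$ \emph{$B$-nef} if for each rational $t>0$ there is a curve
section $C$, whose multidegree may depend on $t$, such that $L+tA_0$ is
ample on $X_C$. Zhang's hypothesis implies this condition.

\begin{maintheorem}\label{A}
Let $\bar L$ be integrable and relatively nef, with $L$ $B$-nef, and put
$v=v_B(L)$. Then
\[
 (\bar L^{d+1})_B+d\,v^{1+1/d}(\bar A^{d+1})_B
 \le(d+1)\,v\,(\bar L\bar A^d)_B .
\]
\end{maintheorem}

Equality holds for every positive multiple of $\bar A_0$, so the new term
is optimal for every fibration and every pair of polarizations. If
$e\ge1$ and $\bar B-c$ is nef for a constant $c>0$, then
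$(\bar A^{d+1})_B\ge ec\,A^{d+1}B^{e-1}>0$. In that case the inequality
of \cite{Zh2} is strict whenever $v>0$. For $f$-ample bundles the
hypothesis is optimal as well.

\begin{maintheorem}\label{B}
Let $L$ be $f$-ample with $v_B(L)\ge0$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $L$ is $B$-nef.
\item The inequality of Theorem~\ref{A} holds for all integrable
relatively nef metrics on $L$.
\item $I_{A,B}$ is bounded below on the strongly relatively nef metrics
on $L$.
\item $L^{\dim V-e}\cdot B^e\cdot V\ge0$ for every subvariety
$V\subset X$ dominating $Y$.
\end{enumerate}
\end{maintheorem}

We next describe equality. We say that $\bar L,\bar A_0,\bar B$ come from
a \emph{Hermitian model} if $f$ extends to a flat morphism $\CX\to\CY$ of
integral projective flat models over $\Spec\CO_K$ or $T$, the three
bundles are induced by bundles on $\CX$ and $\CY$ with smooth metrics at
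infinity, $\bar B$ is ample, and $\bar L+\tau\bar B$ is nef for some
$\tau>0$. Here $\bar B$ is ample if its model bundle is ample, its
curvature is positive, and $\bar B-c$ is nef for some $c>0$. A Hermitian
bundle is \emph{numerically trivial} if it has curvature zero and degree
zero on every horizontal and vertical curve.

\begin{maintheorem}\label{C}
Suppose that $\bar L,\bar A_0,\bar B$ come from a Hermitian model and
that $L$ is $B$-nef.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Let $v>0$ and $(\bar A^{d+1})_B>0$. Equality holds in
Theorem~\ref{A} if and only if $\bar L-v^{1/d}\bar A-c$ is numerically
trivial for some constant $c$.
\item Let $v=0$ and let $L$ be $f$-ample. Equality holds if and only if
$\bar L+c$ is nef for some constant $c$.
\end{enumerate}
\end{maintheorem}

In (ii) the vanishing of one intersection number thus forces $L$ to be
nef on all of $X$, its metric to be semipositive at every place, and its
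height to be bounded below on $X(\bar K)$. For $f=\mathrm{id}_Y$,
applying (ii) to $\pm\bar L$ gives the numerical form of the equality
case of Moriwaki's Hodge index theorem \cite{Mo96}.

Some hypothesis on the metrics is needed in Theorem~\ref{C}, as it is in
\cite{YZ17}. For $f=\mathrm{id}_Y$ and $e\ge1$, the exceptional divisor
over a regular closed point of $\CY$ gives equality and is not nef. For
general adelic metrics we obtain the two conclusions after intersecting
with $\bar B^e$.

\begin{maintheorem}\label{D}
Let $\bar L$ be strongly relatively nef, with $L$ $B$-nef.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Let $v>0$ and $(\bar A^{d+1})_B>0$. Equality holds in
Theorem~\ref{A} if and only if there is a constant $c$ such that
$((\bar L-v^{1/d}\bar A-c)\bar Q_1\cdots\bar Q_d)_B=0$ for all integrable
$\bar Q_1,\dots,\bar Q_d$.
\item Let $v=0$ and let $L$ be $f$-ample. Equality holds if and only if
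there is a constant $c$ such that
$((\bar L+c)^i\bar Q_1\cdots\bar Q_{d+1-i})_B\ge0$ whenever
$1\le i\le d+1$ and the $\bar Q_j$ are nef, except for at most one which
is integrable and effective.
\end{enumerate}
\end{maintheorem}

Several special cases and related results are known. For $e=0$ and
$\bar L$ nef with $L$ big, Theorem~\ref{A} over a number field is Chen's
isoperimetric inequality \cite{Ch18}; see \cite[\S7]{LLY} for a related
inequality in any characteristic. Ikoma \cite{Ik} determined equality in
the Khovanskii--Teissier inequalities for nef and big arithmetic
divisors. On arithmetic surfaces, Moriwaki \cite{Mo14} characterized nef
divisors of positive degree by the equality of volume and
self-intersection. Over a curve, the equivalence of (i) and (iii) in
Theorem~\ref{B} is in the revised version of \cite{Zh1}. Over $\BC$,
Finski \cite[\S8]{Fi} introduced essentially our notion of $B$-nefness
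and expressed it by the slopes of direct images, and Chen and Moriwaki
\cite{CM} proved a Nakai--Moishezon formula for asymptotic minimal
slopes. We do not know whether a $B$-nef bundle is always nef on a single
$X_C$, and we do not address the local energy conjecture
\cite[Conjecture~2.1.2]{Zh2}.

The proofs rest on a monotonicity property of the difference between
volume and self-intersection under twists from the base
(Lemma~\ref{lem:mono}). It takes the place of the analytic torsion
estimate of \cite{Zh1}. From \cite{Zh2} we use the approximation of
$\bar B^e$ by curves. We prove Theorem~\ref{A} in Section~\ref{s1},
Theorem~\ref{B} in Section~\ref{s2}, and Theorems~\ref{D} and~\ref{C} in
Section~\ref{s3}.

\paragraph*{Conventions.}
Line bundles are rational, and adelic bundles are those of \cite{YZ26}.
Intersection products are extended to real coefficients by
multilinearity. A real number $c$ also denotes the pullback of an adelic
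line of degree $c$ on $\Spec K$, which we call a constant. A variety over
a finite extension of $K$ is regarded as a $K$-variety when we take
degrees. A modification is a projective birational morphism from an
integral variety. For a surjective morphism of relative dimension $r$
onto a $K$-variety of dimension $s$ with generic point $\eta$, and
bundles $\bar N_i$ on the base, the projection formula reads
\[
 \bar Q_1\cdots\bar Q_r\cdot\bar N_0\cdots\bar N_s
 =(Q_1\cdots Q_r)_\eta\,(\bar N_0\cdots\bar N_s).
\]

\section{The optimal height inequality}\label{s1}

We first bound the arithmetic volume below over a curve. We then restrict
to curves in $Y$ and deduce Theorem~\ref{A}.

\subsection{Volumes and twists from the base}

We treat two settings together. In the arithmetic setting $Z$ is an
integral projective $K$-variety of dimension $n-1$, and bundles are
integrable adelic line bundles. In the geometric setting $Z$ is an
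integral projective variety of dimension $n$ over an algebraically closed
field. In both we call $n$ the absolute dimension. A bundle is effective
if a positive multiple has a nonzero section, which in the arithmetic
setting must have norm at most one everywhere. We write $P\le L$ if $L-P$
is effective. We use the following facts.
\begin{enumerate}[label=(V\arabic*),itemsep=0pt]
\item A product of $n-1$ nef bundles with a nef or effective bundle is
nonnegative.
\item The volume is monotone and invariant under modifications, and a
bundle of positive volume is effective. For nef $P,Q$ we have
$\vol(P)=P^n$ and $\vol(P-Q)\ge P^n-nP^{n-1}Q$.
\item If $\vol(L)>0$, then $\vol(L)$ is the supremum of $P^n$ over the
nef $P\le L$ on modifications of $Z$.
\item For nef $Q_i$, the form $(x,y)\mapsto xyQ_1\cdots Q_{n-2}$ has at
most one positive eigenvalue on each finite-dimensional space of bundles.
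Consequently, for nef $P,Q$,
\begin{equation}\label{eq:KT}
 P^iQ^{n-i}\ge(P^n)^{i/n}(Q^n)^{1-i/n}.
\end{equation}
\end{enumerate}
In the arithmetic setting the inequality in (V2) is due to Yuan
\cite{Yu08} and (V3) to Chen and Yuan. For adelic bundles see
\cite[\S\S4.1, 5.1, 5.2]{YZ26}. Over a number field (V4) follows from
\cite[Theorem~3.2]{YZ17} by ample approximation, and over $k(T)$ from the
geometric Hodge index theorem on models. For the geometric setting see
\cite{Laz,Ta}.

From now on $n=d+1$. Let $N$ be nef. We say that $L$ is \emph{nef along
$N$} if $NR_1\cdots R_d\ge0$ on every modification whenever each $R_i$ is
$L$ or nef, except for at most one which is effective. Adding a nef
bundle to $L$ preserves this property. It implies that for nef $P\le L$,
\begin{equation}\label{eq:along}
 L^dN-P^dN=\sum_{i=0}^{d-1}(L-P)P^iL^{d-1-i}N,
 \qquad\text{with every term nonnegative.}
\end{equation}

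\begin{lem}\label{lem:mono}
Suppose that $N$ and $L+N$ are nef and that $L$ is nef along $N$. Then
$\theta(t)=\vol(L+tN)-(L+tN)^{d+1}$ is nonincreasing and nonnegative for
rational $t\ge0$.
\end{lem}

\begin{proof}
Put $L_t=L+tN$ and $\phi(t)=L_t^{d+1}$, so $\phi'(t)=(d+1)L_t^dN\ge0$.
For $0<\tau\le t$ and nef $P\le L_t$, (V2) and \eqref{eq:along} give
\[
 \vol(L_{t-\tau})\ge P^{d+1}-(d+1)\tau P^dN\ge P^{d+1}-\tau\phi'(t).
\]
By (V3), $\vol(L_t)-\vol(L_{t-\tau})\le\tau\phi'(t)$. This also holds
when $\vol(L_t)=0$. Summing over a subdivision of an interval and letting
its mesh tend to zero shows that $\theta$ is nonincreasing. For $t\ge1$
the bundle $L_t$ is nef, so $\theta(t)=0$.
\end{proof}

The next lemma is a variant for relatively nef metrics of Moriwaki's
generalized Hodge index theorem \cite[Theorem~6.2]{Mo09}.

\begin{lem}\label{lem:curve}
Let $Z\to C$ be a surjective morphism from an integral projective
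$K$-variety of dimension $d$ to a curve. Let $\bar N$ be nef on $C$ with
$\deg N>0$, suppose that $\bar L+\bar N$ is nef, and put
$c_0=\bar N^2/\deg N$. Then $\bar L+c_0$ is nef along $\bar N$. If $L$ is
nef, then $\vol(\bar L)\ge\bar L^{d+1}$.
\end{lem}

\begin{proof}
By the projection formula, every product containing $\bar N(\bar N-c_0)$
vanishes on every modification of $Z$. In a product containing $\bar N$
we can therefore replace $\bar L+c_0$ by the nef bundle $\bar L+\bar N$.
The first assertion follows from (V1).

For the second we may assume $\bar L^{d+1}>0$. Since $c_0\ge0$,
Lemma~\ref{lem:mono} gives
$\vol(\bar L+c_0)\ge\bar L^{d+1}+(d+1)c_0L^d>0$. For nef
$\bar P\le\bar L+c_0$ we have $P^d\le L^d$ because $L$ is nef. Hence
$\vol(\bar L)\ge\bar P^{d+1}-(d+1)c_0L^d$ by (V2), and we conclude by
(V3).
\end{proof}

\subsection{Restriction to curves}\label{ss:slicing}

\begin{prop}[Zhang]\label{prop:slice}
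Let $M$ be ample on $X_C$ for some curve section $C$. Let $Y^\circ\subset
Y$ be a dense open, $\Sigma$ a finite set of integrable adelic bundles on
$X$, and $\delta>0$. There are a smooth curve $C'$ in $Y$ over a finite
extension of $K$, meeting $Y^\circ$, and a number $w>0$ such that
$X_{C'}$ is integral, $M$ is ample on $X_{C'}$, and
$\bigl|w^{-1}R|_{X_{C'}}-(R)_B\bigr|<\delta$ for every product $R$ of
$d+1$ members of $\Sigma$.
\end{prop}

This is \cite[Proposition~1.1.3]{Zh2} applied $e$ times, as at the end of
\cite[\S1.1]{Zh2}. Each application removes a single factor $\bar B$ and
allows arbitrary other factors. So the proposition remains true with
$\bar B^e$ replaced by $\bar B_1\cdots\bar B_e$, where the $\bar B_i$ are
nef metrics on $B$. The same then holds for Theorem~\ref{A}, with the
proof below.

A \emph{slicing} is a sequence of varieties $Z_j$ of absolute dimension
$d+1$, with weights $w_j>0$ and a finite list of nef bundles on each
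$Z_j$, denoted by the same symbols for all $j$, such that all normalized
products $(R)_j=w_j^{-1}R|_{Z_j}$ of these bundles converge. We denote
the limits by $(R)_\infty$ and put $\vol_j=w_j^{-1}\vol$.

If $L$ is $B$-nef, Proposition~\ref{prop:slice} gives, for any finite
list of nef bundles on $X$, a slicing $Z_j=X_{C_j}$ with
$(\ \cdot\ )_\infty=(\ \cdot\ )_B$ and $L+A_0/j$ ample on $Z_j$. We call
it a \emph{slicing by curves}. We always put in the list the constant $1$
and the nef bundles on $X$ under discussion, and we make its span contain
the integrable ones.

\begin{proof}[Proof of Theorem~\ref{A}]
We may replace $\bar L$ by $\bar L+t\bar G+t\bar A_0$ and let $t\to0$ at
the end. Thus we assume that $\bar L$ is strongly relatively nef and
$v>0$.

Suppose first that $(\bar L^{d+1})_B>0$. Take a slicing by curves and put
$\bar L_j=\bar L+\bar A_0/j$. By Lemma~\ref{lem:curve} and (V3), for
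large $j$ there are nef bundles $\bar P_j$ on modifications of $Z_j$ with
\begin{equation}\label{eq:Pj}
 \bar P_j\le\bar L_j,\qquad
 \liminf(\bar P_j^{d+1})_j\ge(\bar L^{d+1})_B .
\end{equation}
Since $(\bar L_j\bar A^d)_j\ge(\bar P_j\bar A^d)_j$, inequality
\eqref{eq:KT} gives in the limit
\begin{equation}\label{eq:KTB}
 (\bar L\bar A^d)_B\ge
 (\bar L^{d+1})_B^{1/(d+1)}\,(\bar A^{d+1})_B^{d/(d+1)} .
\end{equation}

In general, adding a constant $c$ to $\bar L$ preserves
$I_{A,B}(\bar L)$ and strong relative nefness, and it adds $(d+1)cv$ to
$(\bar L^{d+1})_B$. We can therefore give this number any value $y>0$.
With $h=(\bar A^{d+1})_B$, \eqref{eq:KTB} yields
\[
 I_{A,B}(\bar L)\ge(d+1)v\,y^{1/(d+1)}h^{d/(d+1)}-y .
\]
If $h>0$ we take $y=v^{1+1/d}h$. If $h=0$ we let $y\to0$.
\end{proof}

\section{The numerical criterion}\label{s2}

We prove Theorem~\ref{B}. A subvariety violating (iv) gives metrics on
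which $I_{A,B}$ tends to $-\infty$. Conversely, (iv) provides positive
subsheaves of direct images, which we restrict to curves.

\subsection{Deformation to the normal cone}

The following construction is modeled on the slope test of Ross and
Thomas \cite{RT}.

\begin{prop}\label{prop:unbounded}
Let $L$ be $f$-ample, and let $V\subset X$ be a subvariety of codimension
$r\ge1$ dominating $Y$ with $L^{d-r}B^eV<0$. Then $I_{A,B}$ is unbounded
below on the strongly relatively nef metrics on $L$.
\end{prop}

\begin{proof}
Let $\pi:W\to X\times\BP^1$ be the blowup of $V\times\{0\}$, with
exceptional divisor $E$. For small rational $x>0$ the bundle $L_W=L-xE$
is ample over $Y\times\BP^1$. We have $\pi_*(E^i)=0$ for $1\le i\le r$
and $\pi_*((-E)^{r+1})=-[V\times\{0\}]$. A product of $d+e+1$ bundles
from $X$ vanishes on $W$. Hence $L_WA^dB^e=0$ and
\[
 \delta:=L_W^{d+1}B^e
 =-\binom{d+1}{r+1}x^{r+1}(L^{d-r}B^eV)+O(x^{r+2}).
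\]
Fix $x$ so small that $\delta>0$. Choose $\tau>0$ with
$M=L_W+\tau B+\tau\CO_{\BP^1}(1)$ ample. Give $M$ and $\CO_{\BP^1}(1)$
nef adelic metrics, and metrize $L_W$ by this relation. For
$z\in K^\times$ its restriction to $W_z=X$ is a strongly relatively nef
metric $\bar L_z$ on $L$.

Deligne pairings along $W\to\BP^1$ are adelic line bundles on $\BP^1$ and
commute with base change \cite[Theorem~4.1.3]{YZ26}. So, if $h$ is a Weil
height for $\CO_{\BP^1}(1)$, we have $(\bar L_z\bar A^d)_B=O(1)$ and
$(\bar L_z^{d+1})_B=\delta h(z)+O(1)$. Thus
$I_{A,B}(\bar L_z)=-\delta h(z)+O(1)$.
\end{proof}

\subsection{Restriction of sheaves}

Until the proof of Theorem~\ref{B}, let $Y$ be a smooth projective
variety over an algebraically closed field, with $B$ very ample. In
characteristic $p>0$ let $\mathrm F$ be the absolute Frobenius. In
characteristic zero put $p=1$ and $\mathrm F=\mathrm{id}$. A torsion-free
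sheaf is strongly semistable if all its pullbacks by powers of
$\mathrm F$ are slope semistable. Write
$\Delta=2rc_2-(r-1)c_1^2$ in rank $r$. We use two theorems of Langer
\cite[Theorems~2.7 and~3.2]{La04}.
\begin{enumerate}[label=(L\arabic*),itemsep=0pt]
\item For a torsion-free $\CE$ and large $m$, the Harder--Narasimhan
quotients of $\mathrm F^{m*}\CE$ are strongly semistable.
\item On a smooth projective $n$-fold, let $D_1,\dots,D_{n-1}$ be nef
with numerically nonzero product. If $\CE$ is strongly semistable for
this product, then $\Delta(\CE)D_2\cdots D_{n-1}\ge0$.
\end{enumerate}
We denote by $\lambda_{\max}(\CE)$ and $\lambda_{\min}(\CE)$ the extreme
slopes in (L1) divided by $p^m$. On a curve, a bundle with
$\lambda_{\min}\ge0$ is nef.

In characteristic zero the theorem of Mehta and Ramanathan \cite{MR}
would suffice for our purpose. The following auxiliary estimate covers
all characteristics. Its proof combines the methods of \cite{Fl} and
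\cite[\S3]{La04}.

\begin{lem}\label{lem:restrict}
Let $n=\dim Y\ge2$ and let $\CE$ be strongly semistable of rank $r$. For
large $a$ and the geometric generic $H\in|aB|$,
\[
 \left(\frac{\lambda_{\max}(\CE|_H)-\lambda_{\min}(\CE|_H)}{a}\right)^2
 \le\frac{B^n\,(\Delta(\CE)B^{n-2})}{2a-r^2}.
\]
\end{lem}

\begin{proof}
\emph{Step 1. The universal filtration.}
Let $\mathcal H\subset Y\times|aB|$ be the universal divisor, $\xi$ the
hyperplane class of $|aB|$, and $\nu=\dim|aB|$. The projection
$q:\mathcal H\to Y$ is the bundle of lines in the kernel $M_a$ of
$H^0(aB)\otimes\CO_Y\to\CO_Y(aB)$. For large $a$ the map
$\operatorname{Sym}^aH^0(B)\to H^0(aB)$ is onto. Then $M_a(B)$ is
generated by the sections $xu\otimes y-yu\otimes x$, where
$x,y\in H^0(B)$ and $u\in H^0((a-1)B)$.

Choose $m$ as in (L1) for $\CE|_H$ and put $\CE'=\mathrm F^{m*}\CE$. The
Harder--Narasimhan filtration of $\CE'|_H$ descends to the generic fiber
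of $\mathcal H\to|aB|$. It extends to a filtration of $q^*\CE'$ by
saturated subsheaves $0=\CE_0\subset\dots\subset\CE_l$, with quotients
$\mathcal G_i$ of ranks $r_i$. Write
\[
 \gamma_i:=\frac{c_1(\mathcal G_i)}{r_i}-\frac{c_1(q^*\CE')}{r}
 =q^*N_i+\beta_i\xi,\qquad \delta_i=N_iB^{n-1}.
\]
On $H$ the slope of $\mathcal G_i$ exceeds that of $\CE'$ by $a\delta_i$.
Thus $\delta_1>\dots>\delta_l$ and $\sum r_i\delta_i=0$. On the generic
fiber of $q$ we have $\det\CE_i=\CO(-b_i)$, where
$b_i=-\sum_{s\le i}r_s\beta_s$.

\smallskip\emph{Step 2. The gaps between the slopes.}
For $0<i<l$, the subsheaf $\CE_i$ defines a rational map over $Y$ from
$\mathcal H$ to a Grassmannian of $\CE'$. On the generic fiber of $q$ it
is given by coprime forms of degree $b_i$. It is not constant there,
since otherwise $\CE_i$ would come from a subsheaf destabilizing $\CE'$.
We can thus write it as $\psi\circ\Phi$, where
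$\Phi:\mathcal H\to\mathcal H^{(s)}$ is the $s$th relative Frobenius over
$Y$ and $\psi$ has nonzero relative differential. Comparing degrees gives
$p^s\le b_i$.

The differential of $\psi$ gives a nonzero map
$\Phi^*T_{\mathcal H^{(s)}/Y}\to\mathcal Hom(\CE_i,q^*\CE'/\CE_i)$
outside a subset of codimension two. By the Euler sequence, the
restriction of its source to $H$ is a quotient of
$\mathrm F^{s*}M_a|_H$, hence of a sum of copies of $\CO_H(-p^sB)$. So on
$H$, outside codimension two, there is a nonzero map
$\CE_i(-p^sB)\to\CE'/\CE_i$. Comparing slopes and dividing by $a$, we get
\begin{equation}\label{eq:gap}
 \delta_i-\delta_{i+1}\le p^sB^n\le b_iB^n .
\end{equation}

\smallskip\emph{Step 3. The discriminant.}
Put $\Omega=\xi^{\nu-1}B^{n-2}$. Each $\mathcal G_i$ is strongly
semistable for $\xi\Omega$, so $\Delta(\mathcal G_i)\Omega\ge0$ by (L2).
We have
$\Delta(q^*\CE')/r=\sum\Delta(\mathcal G_i)/r_i-\sum r_i\gamma_i^2$. By
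the Hodge index theorem,
\[
 \gamma_i^2\Omega=N_i^2B^{n-2}+2a\beta_i\delta_i
 \le\delta_i^2/B^n+2a\beta_i\delta_i .
\]
Put $\omega=\delta_1-\delta_l$, so $|\delta_i|\le\omega$. Summation by
parts, \eqref{eq:gap} and Cauchy--Schwarz give
\[
 \frac{p^{2m}\Delta(\CE)B^{n-2}}{r}
 \ge2a\sum_{0<i<l}b_i(\delta_i-\delta_{i+1})-\frac{r\omega^2}{B^n}
 \ge\Bigl(\frac{2a}{r}-r\Bigr)\frac{\omega^2}{B^n}.
\]
The left side in the lemma is $(\omega/p^m)^2$.
\end{proof}

\begin{cor}\label{cor:restrict}
Given finitely many torsion-free sheaves $\CE$ on $Y$ and $\epsilon>0$,
there is a curve section $C$, of multidegree $(a_1,\dots,a_e)$, such that
$\lambda_{\min}(\CE|_C)\ge a_1\cdots a_e(\lambda_{\min}(\CE)-\epsilon)$
for all of them.
\end{cor}

\begin{proof}
Restriction to the geometric generic divisor is exact and preserves
torsion-freeness. Apply Lemma~\ref{lem:restrict} to the quotients in
(L1), and repeat on $H$. For large $a$, the sections of $aB$ on $Y$ span
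$H^0(H,aB)$. The resulting curve is therefore a curve section, up to an
extension of its ground field.
\end{proof}

\subsection{A criterion of Nakai--Moishezon type}

\begin{prop}\label{prop:nakai}
Let $f:X\to Y$ be a surjective projective morphism and let $L$ be
$f$-ample. If $L^{\dim V-e}B^eV\ge0$ for every subvariety $V$ dominating
$Y$, then $L$ is $B$-nef.
\end{prop}

\begin{proof}
Fix a rational $t>0$ and put $M=L+tB$. It suffices to find a curve
section $C$ with $M$ nef on $X_C$. Let $V$ dominate $Y$ and put
$r=\dim V-e$. By relative ampleness,
$M^rB^eV=L^rB^eV+rt\,L^{r-1}B^{e+1}V>0$. We claim that there are a
torsion-free sheaf $\CE$ on $Y$ with $\lambda_{\min}(\CE)>0$ and a dense
open $V^\circ\subset V$ with the following property. If $\CE|_C$ is nef,
then $M\cdot\Gamma\ge0$ for every curve $\Gamma\subset V_C$ whose generic
point lies over $V^\circ$.

Let $V_m$ be the reduced scheme underlying the base change of $V$ by
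$\mathrm F^m:Y\to Y$. The projections $V_m\to V$ and $(V_m)_C\to V_C$ are
finite homeomorphisms, so they preserve the signs of the intersection
numbers involved. We may thus replace $V$ by any $V_m$. In particular, we
may assume that $g:V\to Y$ has geometrically reduced generic fiber.

The map $g$ is flat outside a subset of codimension two in $Y$.
Riemann--Roch over a complete-intersection curve avoiding this subset
gives, for large divisible $l$,
\[
 c_1(g_*(lM))\cdot B^e=\frac{l^r}{r!}M^rB^eV+O(l^{r-1})>0 .
\]
By (L1), some $\mathrm F^{m*}g_*(lM)$ contains a strongly semistable
subsheaf $\CE$ of positive slope. The evaluation map from the pullback of
$\CE$ to $lM$ on $V_m$ is nonzero, since the generic fiber stays reduced
under base change. Let $V^\circ$ be the locus where it is surjective. On
the normalization of a curve $\Gamma$ as above, a nef bundle then has a
nonzero map to $lM$. This proves the claim.

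By Noetherian induction, finitely many of the sets $V^\circ$ cover the
generic fiber of $f$. By Corollary~\ref{cor:restrict}, the corresponding
sheaves are all nef on one curve section $C$. The generic point of $C$
lies over that of $Y$, so $M$ is nonnegative on every curve of $X_C$
dominating $C$. On the other curves it is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Theorem~\ref{A} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is
clear. Proposition~\ref{prop:unbounded} and the assumption $v_B(L)\ge0$
give (iii)$\Rightarrow$(iv). Condition (iv) passes to $\bar K$, because
conjugate subvarieties have the same intersection numbers. Thus
Proposition~\ref{prop:nakai} gives (iv)$\Rightarrow$(i).
\end{proof}

\section{The cases of equality}\label{s3}

We show that under equality the nef bundles supplied by (V3) converge
numerically. This gives Theorem~\ref{D}. To pass to Theorem~\ref{C}, we
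prove its geometric counterpart and then choose curves on which equality
holds exactly.

\subsection{Positive degree}

Let $U$ be a finite-dimensional real vector space spanned by a convex
cone $\mathcal N$. We say that a symmetric $(d+1)$-linear form on $U$ is
\emph{of Hodge type} if it is nonnegative on $\mathcal N^{d+1}$ and
$(x,y)\mapsto xyq_1\cdots q_{d-1}$ has at most one positive eigenvalue
for all $q_i\in\mathcal N$. Limits of such forms are of Hodge type. The
induction in the next proof comes from the uniqueness theorems for
Monge--Amp\`ere equations in \cite{Bl,YZ17}.

\begin{lem}\label{lem:kernel}
Let $p,a\in\mathcal N$. If the numbers $p^ia^{d+1-i}$, $0\le i\le d+1$,
are equal and positive, then $(p-a)x_1\cdots x_d=0$ for all $x_i\in U$.
\end{lem}

\begin{proof}
Put $D=p-a$. We show by induction on $l\le d$ that $Dx_1\cdots x_lR=0$
for every monomial $R$ of degree $d-l$ in $p,a$. For $l=0$ this is the
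hypothesis. Assume it for some $l<d$. Let $q_1,\dots,q_l\in a+\mathcal N$,
let $R$ have degree $d-l-1$, and put $b(x,y)=xyq_1\cdots q_lR$. Then
$b(a,a)>0$, so $b$ is negative semidefinite on $a^\perp$. By induction
$b(D,a)=b(D,p)=0$. Thus $D$ is an isotropic vector of $a^\perp$, and
$b(D,\cdot)=0$ by Cauchy--Schwarz. As $a+\mathcal N$ spans $U$, the
assertion holds for $l+1$.
\end{proof}

\begin{lem}\label{lem:limit}
In a slicing, let $A$ and $M$ be nonnegative combinations of the listed
bundles, with $h=(A^{d+1})_\infty>0$. Let $P_j$ be nef on a modification
of $Z_j$, with $M-P_j$ a sum of nef and effective bundles. If
\[
 \liminf(P_j^{d+1})_j\ge h\ge\limsup(P_jA^d)_j ,
\]
then $(P_j^iR)_j\to(A^iR)_\infty$ for every product $R$ of $d+1-i$
bundles in the span of the list.
\end{lem}

\begin{proof}
By (V1), replacing $P_j$ by $M$ can only increase a product of nef
bundles. So all normalized products of $P_j$ and the listed bundles are
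bounded, and it suffices to treat a subsequence along which they
converge. The limit is a form of Hodge type on the vector space with
basis the list and a symbol $p$ standing for $P_j$. Put
$s_i=p^iA^{d+1-i}$. By \eqref{eq:KT}, $s_i\ge h$ for all $i$, and hence
$s_0=s_1=h$. The Hodge property gives $s_i^2\ge s_{i-1}s_{i+1}$, so
$s_i\le h$ for all $i$. Now apply Lemma~\ref{lem:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}\textup{(i)}]
If the stated condition holds, we may replace $\bar L$ by
$v^{1/d}\bar A+c$ in every product, and we get equality.

Conversely, assume equality. Put $\bar A'=v^{1/d}\bar A$ and
$h=(\bar A'^{d+1})_B>0$. After adding a constant to $\bar L$ we have
$(\bar L^{d+1})_B=h$, and equality says that $(\bar L\bar A'^d)_B=h$. Put
$\bar D=\bar L-\bar A'$, and choose a nef $\bar N$ on $Y$ with $N$ ample
and $\bar L+\bar N$ nef.

\smallskip\emph{Step 1. Positivity of $\bar D$.}
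Given nef $\bar Q_1,\dots,\bar Q_d$, take a slicing by curves and the
bundles $\bar P_j\le\bar L_j$ of \eqref{eq:Pj}. We have
$(\bar P_j\bar A'^d)_j\le(\bar L_j\bar A'^d)_j\to h$. So
Lemma~\ref{lem:limit} applies to $\bar A'$, with
$M=\bar L+\bar N+\bar A_0$. Since $\bar L_j-\bar P_j$ is effective, it
gives
\begin{equation}\label{eq:Dpos}
 (\bar D\bar Q_1\cdots\bar Q_d)_B
 =\lim\bigl((\bar L_j-\bar P_j)\bar Q_1\cdots\bar Q_d\bigr)_j\ge0 .
\end{equation}

\smallskip\emph{Step 2. The underlying bundle.}
Since $L_j$ is ample on $Z_j$, the same limit with one factor equal to
the constant $1$ gives $(DL^iA'^{d-1-i})_B\ge0$ for $0\le i<d$. These
numbers have sum $v_B(L)-v_B(A')=0$, so $(DA^{d-1})_B=0$. By
\eqref{eq:Dpos}, $(DQ_1\cdots Q_{d-1})_B\ge0$ for all ample $Q_i$. Taking
$m$ with all $mA_0-Q_i$ ample, we see that this number is at most
$m^{d-1}(DA_0^{d-1})_B=0$. By multilinearity it vanishes for all $Q_i$.
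In particular $(L^{d-1}N)_B=(A'^{d-1}N)_B$, which means that $L$ and $A'$
have the same degree on the generic fiber of $f$.

\smallskip\emph{Step 3. A twist from the base.}
Inequality \eqref{eq:KTB} holds for $\bar L+t\bar N$ and $\bar A'$ when
$t\ge0$ is small, with equality at $t=0$. Differentiating gives
$(\bar L^d\bar N)_B\le(\bar A'^d\bar N)_B$. Put $p=\bar L+\bar N$ and
$a=\bar A'+\bar N$, and expand in powers of $\bar N$. By Step~2 and the
projection formula, the terms of degree at least two in $\bar N$ agree.
Therefore
\[
 \sum_{i=0}^d(\bar Dp^ia^{d-i})_B=(p^{d+1})_B-(a^{d+1})_B
 =(d+1)\bigl((\bar L^d\bar N)_B-(\bar A'^d\bar N)_B\bigr)\le0 .
\]
By \eqref{eq:Dpos} every term on the left is zero. So the numbers
$(p^ia^{d+1-i})_B$ are all equal, and they are at least $h$.
Lemma~\ref{lem:kernel} for the form $(\ \cdot\ )_B$ completes the proof.
\end{proof}

\subsection{Degree zero}

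The next proposition applies in both the arithmetic and the geometric
setting.

\begin{prop}\label{prop:rigid}
Consider a slicing whose list contains $A$, $F$, $N$ and $L+N$. Suppose
that $L_j=L+A/j$ is nef along $N$ and along $F$ on $Z_j$, that products
containing $N^3$ vanish on all modifications of $Z_j$, and that
\[
 (L^dF)_\infty=0,\qquad(A^dF)_\infty>0,\qquad(L^{d-1}N^2)_\infty>0 .
\]
Then $(L^{d+1})_\infty\le0$. If equality holds, then
$(L^iR_1\cdots R_{d+1-i})_\infty\ge0$ for all $R_l$ in the span of the
list which are nef on the $Z_j$, except for at most one which is
effective on the $Z_j$.
\end{prop}

\begin{proof}
\emph{Step 1. The volumes.}
Fix a rational $\tau>0$ with $((L-\tau F)A^d)_\infty<0$. For large $j$
the bundle $L_j-\tau F$ is not effective, so it has volume zero. For nef
$P\le L_j$, (V2) and \eqref{eq:along} give
\[
 (P^{d+1})_j\le(d+1)\tau(P^dF)_j\le(d+1)\tau(L_j^dF)_j .
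\]
Thus $\vol_j(L_j)\to0$ by (V3). Lemma~\ref{lem:mono} gives
$(L_j^{d+1})_j\le\vol_j(L_j)$, whence $(L^{d+1})_\infty\le0$.

Now assume equality and put $\phi(t)=((L+tN)^{d+1})_\infty$. The
normalized function $\theta$ of Lemma~\ref{lem:mono} for $L_j$ tends to
zero at $t=0$, hence at every $t\ge0$. So
\begin{equation}\label{eq:volphi}
 \vol_j(L_j+tN)\longrightarrow\phi(t)
 =(d+1)t(L^dN)_\infty+\tbinom{d+1}2t^2(L^{d-1}N^2)_\infty .
\end{equation}
Since $(L_j^dN)_j\ge0$, we have $\phi(t)>0$ for $t>0$.

\smallskip\emph{Step 2. Nef approximations.}
Fix a rational $t>0$ and put $M_j=L_j+tN$. Choose nef $P_j\le M_j$ with
$(P_j^{d+1})_j\to\phi(t)$, and put $E_j=M_j-P_j$. For rational $0<s<t$,
(V2) and \eqref{eq:volphi} give
\[
 \phi(t-s)\ge\phi(t)-(d+1)s\liminf(P_j^dN)_j .
\]
Letting $s\to0$, we get $\liminf(P_j^dN)_j\ge\lim(M_j^dN)_j$. By
\eqref{eq:along}, each $(E_jP_j^iM_j^{d-1-i}N)_j$ therefore tends to
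zero. For $i\le d-2$ we write one factor $M_j$ as $L_j+tN$. Since $L_j$
is nef along $N$,
\[
 0\le t(E_jP_j^iM_j^{d-2-i}N^2)_j\le(E_jP_j^iM_j^{d-1-i}N)_j
 \longrightarrow0 .
\]
It follows that $(P_j^{d+1-l}N^l)_j-(M_j^{d+1-l}N^l)_j\to0$ for
$l=0,1,2$. For $l\ge3$ both terms vanish. Hence
$((P_j+N)^{d+1})_j\to\phi(t+1)$.

\smallskip\emph{Step 3. Numerical convergence.}
The bundle $M=L+(t+1)N$ is nef, with $(M^{d+1})_\infty=\phi(t+1)>0$. By
(V1), $((P_j+N)M^d)_j\le((M_j+N)M^d)_j\to\phi(t+1)$. Also $M+A-(P_j+N)$
is the sum of $E_j$ and a nef bundle. By Lemma~\ref{lem:limit}, $P_j+N$
may be replaced by $M$ in the limit of any product. Thus
\[
 ((L+tN)^iR_1\cdots R_{d+1-i})_\infty
 =\lim(P_j^iR_1\cdots R_{d+1-i})_j\ge0 .
\]
Finally let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}\textup{(ii)}]
Since $v=0$, the case $i=d+1$ of the condition gives equality.
Conversely, assume $(\bar L^{d+1})_B=0$. Choose a nef $\bar N$ on $Y$
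with $N$ ample and $\bar L+\bar N$ nef. After adding a constant to
$\bar N$ we have $\bar N^2\bar B^e>0$. Fix $c>\bar N^2\bar B^e/(NB^e)$.

Take a slicing by curves. If one of the $\bar Q_l$ is effective, choose
$Y^\circ$ so that its section vanishes identically on no fiber over
$Y^\circ$. The constant $c_0$ of Lemma~\ref{lem:curve} on $C_j$ equals
$(\bar A_0^{d-1}\bar N^2)_j/(A_0^{d-1}N)_j$, so it is less than $c$ for
large $j$. Then $\bar L+c+\bar A_0/j$ is nef along $\bar N$. It is nef
along the constant $F=1$ because its underlying bundle is ample on $Z_j$.
The other hypotheses of Proposition~\ref{prop:rigid}, for $\bar L+c$ and
$A=\bar A_0$, follow from $v=0$, the $f$-ampleness of $L$, and the
projection formula.
\end{proof}

\subsection{The geometric discriminant}

For projective bundles the following theorem is the numerical flatness of
strongly semistable bundles with vanishing discriminant; see
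\cite{Si,La11}.

\begin{thm}\label{thm:geom}
Over an algebraically closed field, let $f:X\to Y$ be a flat morphism of
integral projective varieties with geometrically integral generic fiber,
where $Y$ is smooth and $e\ge1$. Let $L$ be $f$-ample and $B$-nef with
$v_B(L)=0$. Then $L^{d+1}B^{e-1}\le0$, with equality if and only if $L$
is nef on $X$.
\end{thm}

\begin{proof}
We may assume that $B$ is very ample. Choose $N=\tau B$ with $\tau>0$ and
$L+N$ ample. We use Proposition~\ref{prop:rigid} with $F=N$ and $A=A_0$,
together with two remarks.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Let $Z$ have dimension $d+1$ and map onto a surface $S\subset Y$.
If a bundle on $X$ is ample over one curve of $|aB|_S|$, then its
pullback to $Z$ is nef along $N$. Indeed, it is then ample over a general
such curve $C$. On a modification of $Z$ with an effective divisor $E$,
the classes $aB$ and $aB\cdot E$ are represented by effective cycles
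lying over $C$.
\item Let $E$ be the exceptional divisor of the blowup $\pi$ of a
subvariety $V$ of codimension $r\ge1$, and let $Q$ be ample on the
blowup. Then $\pi_*(EQ^{r-1})$ is a positive multiple of $[V]$.
\end{enumerate}

\emph{Step 1. The inequality.}
Let $X'\to X$ be a modification. For each $j$ take a multidegree for
which $L+A_0/j$ is ample over a general complete-intersection curve. Let
$S_j$ be the surface cut out by the first $e-1$ divisors, chosen general.
Its reduced inverse image $Z_j$ in $X'$ is irreducible by Bertini's
theorem \cite[Th\'eor\`eme~6.3]{Jo}, and its class is a positive multiple
of $B^{e-1}$. This gives a slicing with $(R)_\infty=R\cdot B^{e-1}$. By
(a), Proposition~\ref{prop:rigid} applies, so $L^{d+1}B^{e-1}\le0$. If
$L$ is nef we get equality. From now on assume equality. We prove nefness
by induction on $e$.

\smallskip\emph{Step 2. A hyperplane section.}
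Suppose $e\ge2$. Let $H\in|B|$ be general, and let $V\subset X_H$ be a
subvariety dominating $H$, of codimension $r$ in $X$. Take for $X'$ the
blowup of $V$, and choose $S_j\not\subset H$.
Proposition~\ref{prop:rigid} gives $L^{d+1-r}EQ^{r-1}B^{e-1}\ge0$. By
(b), $L^{\dim V-(e-1)}B^{e-1}V\ge0$. So $L|_{X_H}$ is $B|_H$-nef by
Proposition~\ref{prop:nakai}, and it is nef by induction.

\smallskip\emph{Step 3. An arbitrary curve.}
Given a curve $\Gamma\subset X$, choose a surface $S\supset f(\Gamma)$,
possibly reducible, cut out by $e-1$ divisors in multiples of $B$. By
flatness, each reduced component $Z$ of $X_S$ has dimension $d+1$ and
dominates a component of $S$. By (a), each $L+A_0/j$ is nef along $N$ on
$Z$. Here we use $B$-nefness if $e=1$, and a curve contained in $H$ if
$e\ge2$. In particular $L^dBZ\ge0$. A positive combination of these
numbers is $v_B(L)=0$, so they all vanish.

Proposition~\ref{prop:rigid} for the constant slicing $Z_j=Z$ now gives
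$L^{d+1}Z\le0$. A positive combination of these numbers is
$L^{d+1}B^{e-1}=0$, so they vanish too. We apply the proposition once
more, to the blowup along $\Gamma$ of a component containing $\Gamma$. By
(b) it gives $L\cdot\Gamma\ge0$.
\end{proof}

\subsection{Hermitian models}

We may enlarge the ground field, so we assume that number fields are
totally imaginary. Statements about curvature are void over function
fields.

\begin{lem}\label{lem:test}
Let $\bar L$ be a smooth Hermitian bundle on an integral projective flat
model $\mathcal Z$ of a variety $Z$ of dimension $d$. Suppose that
$\bar L\bar E\bar Q^{d-1}\ge0$ for all effective integrable $\bar E$ and
nef $\bar Q$ on all modifications of $Z$. Then $\bar L$ has nonnegative
degree on every horizontal or vertical curve of $\mathcal Z$, and
$c_1(\bar L)\ge0$ at the smooth points of $Z(\BC)$.
\end{lem}

\begin{proof}
Blow up an integral curve $\Gamma\subset\mathcal Z$. Let $\CE$ be the
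exceptional divisor, $g\ge0$ the Green function of a smooth metric on
$\CO(\CE)$, and $\bar Q$ an ample Hermitian bundle on the blowup. For a
smooth cutoff $0\le\rho\le1$ equal to one near $\CE(\BC)$, the divisor
$\bar E=(\CE,\rho g)$ is effective. Thus
\[
 0\le(\bar L\bar Q^{d-1})|_{\CE}
 +\int\rho g\,c_1(\bar L)c_1(\bar Q)^{d-1}.
\]
The first term is a positive multiple of the degree of $\bar L$ on
$\Gamma$, by the projection formula. The integral tends to zero as the
support of $\rho$ shrinks to $\CE(\BC)$.

Taking $\bar E=(0,u)$ with smooth $u\ge0$ gives
$c_1(\bar L)c_1(\bar Q)^{d-1}\ge0$ pointwise. By varying a Fubini--Study
metric, we can make $c_1(\bar Q)$ any positive form at a given smooth
point. Hence $c_1(\bar L)\ge0$ there.
\end{proof}

Fix a Hermitian model. Call a product $\Theta$ of $d+1$ smooth Hermitian
bundles on $\CX$ \emph{extremal} if $(\Theta)_B=0$ and
$\Theta\bar B_1\cdots\bar B_e\le0$ for all nef metrics $\bar B_i$ on $B$.

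\begin{lem}\label{lem:exact}
Let $e\ge1$. For extremal $\Theta$, the geometric intersection number
$\Theta B^{e-1}$ is zero. Moreover there is a constant $\kappa$ with the
following property. Let $\gamma$ be a vertical curve of $\CY$, or the
closure of a subscheme of length two of $Y$ over a finite extension of
$K$. Then over a finite extension there is a smooth complete-intersection
curve $C\subset Y$, whose closure contains $\gamma$, such that $X_C$ is
integral,
\[
 \bar B^2|_C\le\kappa\deg B|_C,\qquad\text{and}\qquad
 \Theta|_{X_C}=0\ \text{ for every extremal }\Theta .
\]
\end{lem}

\begin{proof}
\emph{Step 1. Vanishing of the local terms.}
Taking $\bar B_1=\bar B\pm c$ for small $c>0$, and the other $\bar B_i$
equal to $\bar B$, gives $\Theta B^{e-1}=0$. Let $Y^\circ\subset Y$ be a
dense open over which $f$ has geometrically integral fibers and, for a
number field, is smooth. If $u_1,\dots,u_e$ are smooth functions on
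$Y(\BC)$, invariant under conjugation and small in $C^2$, then
$\bar B\pm u_i$ is nef. The $2^e$ numbers $\Theta\prod_i(\bar B\pm u_i)$
are nonpositive with sum zero, so they all vanish. Their alternating sum
gives
\[
 \int_{X(\BC)}u_1\,dd^cu_2\cdots dd^cu_e\,c_1(\Theta)=0,
\]
where $c_1(\Theta)$ is the product of the curvature forms. Since the
$u_i$ are arbitrary up to scaling, the $(2,2)$-form $f_*c_1(\Theta)$
vanishes on $Y^\circ(\BC)$.

\smallskip\emph{Step 2. Divisors containing $\gamma$.}
We adapt the choice of coefficients in \cite[Lemma~1.1.1]{Zh2}. After
replacing $B$ by a multiple, fix sections $x_l$ which generate its model
bundle $\mathcal B$ and embed $Y$. Extending the field at each step, we
construct integral flat subschemes $\CY=\CY_0\supset\dots\supset\CY_e$
containing $\gamma$. Their generic fibers $Y_i$ will be smooth,
geometrically integral, of codimension $i$, and will meet $Y^\circ$.

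Given $\CY_i$ with $i<e$, choose finitely many sections generating
$\mathcal I_\gamma\otimes m_0\mathcal B$ on $\CY_i$. For $m>m_0$ let
$b_1,\dots,b_h$ be their products with the monomials of degree $m-m_0$ in
the $x_l$. By Bertini's theorem, a general linear combination of the
$b_l$ defines a smooth geometrically integral divisor of $Y_i$ meeting
$Y^\circ$. It is smooth at the points of $\gamma$ because
$\dim Y_i\ge2$, so that the ideal of a subscheme of length two contains
a local parameter. Choose distinct exponents $p_l$ such that
$s(z)=\sum z^{p_l}b_l$ is general in this sense for all but finitely many
$z$.

Let $\Sigma$ be a finite set of places, containing those where the fiber
of $\CY_i$ is not geometrically integral, and the place below $\gamma$ if
$\gamma$ is vertical. A geometric component of a fiber has dimension at
least two, so some $b_l$ is nonzero on it. Hence $s(z)$ vanishes on it
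for only finitely many residue values of $z$. We take $s=s(\zeta)$ for a
root of unity $\zeta$ of large prime order. Reduction at $\Sigma$
preserves this order, so $\operatorname{div}(s)$ has no vertical
component over $\Sigma$. Its other vertical components are whole fibers.
Let $\CY_{i+1}$ be its horizontal part, which contains $\gamma$. Finally
put $C=Y_e$. Then $X_C$ is integral by flatness.

\smallskip\emph{Step 3. The intersection numbers.}
Apply the intersection formula for $s$ on the flat pullback
$\CX\times_{\CY}\CY_i$. A whole fiber contributes a multiple of
$\Theta B^{e-1}=0$. The integral of $\log\|s\|$ against
$c_1(\Theta)c_1(\bar B)^{e-i-1}$ is zero by Step~1 and Fubini's theorem.
Thus, computing both sides over the extended field,
\[
 \Theta\bar B^{e-i-1}|_{X_{Y_{i+1}}}=m\,\Theta\bar B^{e-i}|_{X_{Y_i}} .
\]
By induction $\Theta|_{X_C}=0$.

Put $\rho_i=(\bar B^{e+2-i}|_{Y_i})/(B^{e+1-i}|_{Y_i})$, which is
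unchanged by field extension. In the intersection formula on $\CY_i$,
vertical components have nonnegative degree. So $\rho_{i+1}\le\rho_i$
over a function field, and
$\rho_{i+1}\le\rho_i+[K:\BQ]\,m^{-1}\log\|s\|_{\sup}$ over a number
field. The coefficients of $s$ are roots of unity and $h$ grows
polynomially in $m$. For large $m$ we therefore have
$m^{-1}\log\|s\|_{\sup}\le1+\max_l\log\|x_l\|_{\sup}$. This bounds
$\rho_e$ independently of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We use the curves $C$ of Lemma~\ref{lem:exact} if $e\ge1$. If $e=0$ we
use $C=Y$ and $\kappa=\bar B^2/\deg B$. After extending the field, every
curve of $\CX$ lies in the closure of some $X_C$, and any two points of
$X(\bar K)$ lie on a common $X_C$. Algebraic tangent directions are dense
in $\BP(TY)(\BC)$. Hence the vectors tangent to some $X_C$ at a smooth
point are dense in $TX(\BC)$. It is thus enough to test degrees and
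curvature on the $X_C$.

\smallskip\emph{Degree zero.}
If $\bar L+c$ is nef, then $(\bar L^{d+1})_B=((\bar L+c)^{d+1})_B\ge0$,
so equality holds. Conversely, assume equality. Then $\bar L^{d+1}$ is
extremal, by the mixed form of Theorem~\ref{A} noted in
Section~\ref{ss:slicing}. The bundle $L$ is nef on $X$, by hypothesis if
$e=0$ and by Lemma~\ref{lem:exact} and Theorem~\ref{thm:geom} otherwise.
On each $X_C$ we have $L^d=0$ and $\bar L^{d+1}=0$.

Put $\bar N=\tau\bar B$, with $\bar L+\bar N$ nef, and $c=\tau\kappa$. By
Lemma~\ref{lem:curve}, $\bar L+c$ is nef along $\bar N$ on $X_C$. It is
nef along the constant $1$ since $L$ is nef, and $\bar N^2|_C>0$ since
$\bar B$ is ample. Apply Proposition~\ref{prop:rigid} to the constant
slicing given by any modification of $X_C$. It shows that $\bar L+c$
satisfies the hypothesis of Lemma~\ref{lem:test} on $X_C$. Since $c$ is
independent of $C$, the bundle $\bar L+c$ has semipositive curvature and
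nonnegative degree on every curve of $\CX$. Thus it is nef.

\smallskip\emph{Positive degree.}
If $\bar D=\bar L-v^{1/d}\bar A-c$ is numerically trivial, then
$\pm\bar D$ are nef. So all products containing $\bar D$ vanish, and
equality holds. Conversely, assume equality and take $c$ from
Theorem~\ref{D}(i). Choose an ample Hermitian bundle $\bar H$ on $\CX$
with $\bar H'=\bar H+\bar D$ nef. For $0\le i<d$ and nef metrics
$\bar B_l$ on $B$, consider the form
\[
 b(x,y)=xy\,\bar H'^i\bar H^{d-1-i}\bar B_1\cdots\bar B_e .
\]
We have $b(1,1)=b(1,\bar D)=0$ and $b(1,\bar H)=v_B(H)>0$. So (V4) gives
$b(\bar D,\bar D)\le0$. The products $\bar D^2\bar H'^i\bar H^{d-1-i}$
are therefore extremal, and they vanish on each $X_C$.

It follows that $s_i=\bar H'^i\bar H^{d+1-i}|_{X_C}$ is an affine
function of $i$. On $X_C$ all the geometric products $H'^iH^{d-i}$ have
the same positive value. Adding a nonnegative constant to $\bar H'$ or to
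$\bar H$ thus makes the $s_i$ equal and positive. By
Lemma~\ref{lem:kernel} there is a constant $c_C$ such that all products
containing $\bar D-c_C$ vanish on all modifications of $X_C$. Apply
Lemma~\ref{lem:test} to $\pm(\bar D-c_C)$. We find that $\bar D$ has
curvature zero and degree zero on vertical curves, and that its height is
constant on each $X_C(\bar K)$. Its height is then constant on
$X(\bar K)$. Subtracting this constant proves (i).
\end{proof}

\subsection{Projective bundles}

Let $E$ be a vector bundle of rank $r\ge2$ on $Y$, and put
$L=\CO(1)-r^{-1}\det E$ on $X=\BP_Y(E)$. Here $d=r$ and $v_B(L)=0$.

\begin{cor}
Suppose that $E$ is geometrically strongly semistable with respect to
$B$. Then $(\bar L^{r+1})_B\le0$ for every integrable relatively nef
metric on $L$. If $\bar B$ is ample on a model $\CY$ and $\bar L$ is
induced by a Hermitian vector bundle on $\CY$, then equality holds if and
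only if $\bar L+c$ is nef for some constant $c$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:restrict}, for each $t>0$ the bundle $L+tB$ is nef
on some $X_C$. So $L$ is $B$-nef, and we apply Theorems~\ref{A}
and~\ref{C}.
\end{proof}

In positive characteristic, \cite[Corollary~1.2.2]{Zh2} assumes strong
semistability on a curve section rather than on $Y$. For the arithmetic
Bogomolov--Gieseker inequality, Moriwaki \cite{Mo95} showed that equality
forces projective flatness at the archimedean places. The corollary also
controls the finite places and the heights of all points of $\BP_Y(E)$.

\end{document}
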